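\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tv}{\mathfrak{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\uE}{\underline{E}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Aut}{\mathrm{Aut}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{innerthm}{Theorem}
\newenvironment{thm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{cor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{examples}{Examples}

\title{\Large\bf Tangential rigidity and tautological classes of bundles with aspherical fibers}
\author{Claude}
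\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the unstable vertical tangent bundle of every topological bundle with closed nonpositively curved fiber is a fiber homotopy invariant. The same holds for aspherical fibers of dimension at least $5$ with hyperbolic fundamental group. We also show that all rational tautological classes vanish, for arbitrary monodromy, if the fiber is aspherical, its fundamental group has nontrivial center, and the quotient by the center embeds coarsely in Hilbert space or satisfies the Farrell--Jones conjecture. For these fibers we prove the central part of Burghelea's conjecture.
\end{abstract}

\section{Introduction and statement of results}

This paper concerns fiber bundles $M\to E\to B$ whose fiber is a closed aspherical manifold. We ask whether the fiber homotopy type determines the vertical tangent bundle, and when the tautological (or generalized Miller--Morita--Mumford) classes vanish.

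Bustamante, Farrell and Jiang \cite{BFJ} studied both questions for smooth bundles with nonpositively curved fibers of dimension $n\neq3$. They proved that a fiber homotopy equivalence preserves the vertical tangent bundle, as a topological $\R^n$-bundle, if one of the two bundles is trivial or has a continuous family of nonpositively curved metrics on its fibers. They obtained vanishing theorems for fiber homotopically trivial bundles and for torus bundles, among others.

Hebestreit, Land, L\"uck and Randal-Williams \cite{HLLRW} treated aspherical fibers satisfying the block Borel conjecture. Their method gives the invariance of the \emph{stable} vertical tangent bundle and of the Euler class. Their main theorem says that the rational tautological classes of positive degree vanish under two further assumptions: the monodromy is homotopically trivial, and the fiber satisfies the central part of Burghelea's conjecture. For fibers whose fundamental group has nontrivial center they conjectured vanishing with all coefficients, again for homotopically trivial monodromy. Bustamante \cite{Bu} recently disproved this with coefficients in $\mathbb F_2$.

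Here we remove the extra conditions from the rigidity theorems of \cite{BFJ}, and extend them beyond Riemannian fibers without stabilizing. We then prove a rational vanishing theorem that assumes neither the Borel conjecture nor Burghelea's conjecture. When the center is nontrivial it puts no condition on the monodromy.

We now state the results. Throughout, $M$ is a closed connected aspherical topological $n$-manifold, $\Gamma=\pi_1M$, and $C$ is the center of $\Gamma$. A \emph{bundle} $M\to E\xrightarrow{q}B$ has structure group $\Top(M)$, and $B$ is a finite connected simplicial complex. Its \emph{outer monodromy} is the homomorphism $\pi_1B\to\mathrm{Out}(\Gamma)$. Its \emph{vertical tangent bundle} $\tv E\to E$ is the topological $\R^n$-bundle associated by Kister's theorem \cite{Ki} to the microbundle $E\to E\times_BE\to E$. For a smooth bundle it underlies the usual vector bundle.

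\begin{thm}{A}\label{A}
Let $\Phi:E\to E'$ be a fiber homotopy equivalence between bundles over $B$ with closed aspherical $n$-dimensional fibers $M$ and $M'$. Assume one of the following.
\begin{itemize}
\item[(a)] $M$ admits a nonpositively curved Riemannian metric, and $n$ is arbitrary.
\item[(b)] $\Gamma$ is word hyperbolic and $n\geq5$.
\item[(c)] $\Gamma$ is a $\mathrm{CAT}(0)$ group, $n\geq5$, and the outer monodromy is trivial.
\end{itemize}
Then $\tv E$ and $\Phi^*\tv E'$ are isomorphic topological $\R^n$-bundles.
\end{thm}

Case (a) contains Theorems B and C of \cite{BFJ}. In cases (b) and (c) the universal cover $\widetilde M$ need not be homeomorphic to $\R^n$. The first corollary contains Theorem A of \cite{BFJ}.

\begin{cor}{A.1}\label{A1}
In the situation of Theorem \ref{A}, suppose that $\widetilde M$ is homeomorphic to $\R^n$, as it is in case (a). Then there is a homeomorphism $\tv E\to\tv E'$ commuting with the projections to $B$.
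\end{cor}

For an oriented bundle and a class $c\in H^i(B\mathrm{STOP}(n);R)$, the \emph{tautological class} is
\[
\tau_c(E)=q_!\,c(\tv E)\in H^{i-n}(B;R),
\]
where $q_!$ is integration along the fiber. If $E$ is fiber homotopically trivial, Theorem \ref{A} says that $\tv E$ is pulled back from $M$. This gives a vanishing result for all unstable classes and all coefficients.

\begin{cor}{A.2}
Let $E\to B$ be an oriented, fiber homotopically trivial bundle satisfying (a), (b) or (c). Then $\tau_c(E)=0$ for every ring $R$ and every $c\in H^i(B\mathrm{STOP}(n);R)$ with $i>n$.
\end{cor}

Our second result applies to many more fibers. By a \emph{Farrell--Jones group} we mean one that satisfies the Full Farrell--Jones Conjecture \cite{Lu2}. A group is \emph{poly-Farrell--Jones} if it has a finite subnormal series whose quotients are Farrell--Jones groups. We call $M$ \emph{admissible} if $\Gamma/C$ embeds coarsely in Hilbert space or is poly-Farrell--Jones.

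\begin{thm}{B}\label{B}
Let $M\to E\to B$ be an oriented bundle with admissible fiber. Let $c$ be a homogeneous rational polynomial in the Euler class and the Pontrjagin classes.
\begin{itemize}
\item[(i)] If $C\neq1$, then $\tau_c(E)=0$. In particular all Pontrjagin numbers of $M$ vanish.
\item[(ii)] If $C=1$, the outer monodromy has finite image, and $\deg c>n$, then $\tau_c(E)=0$.
\end{itemize}
If $M$ admits a nonpositively curved Riemannian metric, then (i) and (ii) hold for every homogeneous $c\in H^*(B\mathrm{STOP}(n);\Q)$.
\end{thm}

For smooth bundles these polynomials give all of $H^*(BSO(n);\Q)$. So the conclusion of the main theorem of \cite{HLLRW} holds for every admissible fiber. Part (i) extends the vanishing theorem for torus bundles \cite[Corollary D.1]{BFJ} to all admissible fibers with nontrivial center.

\begin{examples}\
\begin{itemize}
\item[a)] $M$ is admissible if $\Gamma$ is exact. Indeed, since $C$ is amenable, $C_r^*(\Gamma/C)$ is a quotient of $C^*_r(\Gamma)$. Hence $\Gamma/C$ is exact, and so it embeds coarsely in Hilbert space \cite{BO}. This covers every $\Gamma$ that is linear \cite{GHW}, amenable, or of finite asymptotic dimension, and every iterated extension of such groups.
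\item[b)] $M$ is admissible if $\Gamma$ has a finite subnormal series with $\mathrm{CAT}(0)$ quotients. The reason is that a $\mathrm{CAT}(0)$ group modulo a central subgroup is again $\mathrm{CAT}(0)$ \cite[II.6--II.7]{BH}, and $\mathrm{CAT}(0)$ groups are Farrell--Jones groups. This covers nonpositively curved manifolds and iterated bundles of them.
\item[c)] The manifolds of \cite{Bu} are admissible, so (i) fails with $\mathbb F_2$-coefficients. Surface bundles show that the condition on the monodromy in (ii) cannot be dropped.
\end{itemize}
\end{examples}

The central part of Burghelea's conjecture asserts that $H^*(\Gamma/\langle g\rangle;\Q)$ vanishes in high degrees for every $g\in C$. Our method proves it for admissible manifolds, with a bound that is sharp for tori.

\begin{thm}{C}\label{C}
Let $M$ be oriented and admissible, and let $1\neq g\in C$. Then $H^j(\Gamma/\langle g\rangle;\Q)=0$ for all $j\geq n$.
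\end{thm}

\begin{rmk}
If $\Gamma/C$ is a Farrell--Jones group, then so is $\Gamma$. Theorem \ref{C} then supplies the other hypothesis of the vanishing theorem for block bundles in \cite{HLLRW}. So for $n\geq5$ the rational case of the conjecture made there follows from the Farrell--Jones conjecture for $\Gamma/C$ alone. We do not prove it unconditionally, and we do not know whether the hypotheses of \cite{HLLRW} imply admissibility.
\end{rmk}

The paper is organized as follows. Section \ref{s2} contains the proofs of Theorem \ref{A} and Corollary \ref{A1}. In Section \ref{s3} we show that the fundamental class of an aspherical manifold dies in certain quotients of its fundamental group. In Section \ref{s4} we show that the characteristic classes of $\tv E$ come from such a quotient. Section \ref{s5} deduces Theorems \ref{B} and \ref{C}.

\section{Rigidity of the vertical tangent bundle}\label{s2}

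In this section we prove Theorem \ref{A}. Each case is reduced to a statement about sphere bundles.

If $S\to Y$ is a bundle of $n$-manifolds with a section $a$, we write $T_aS$ for the microbundle $Y\xrightarrow{a}S\to Y$. It is the pullback of the vertical tangent microbundle along $a$. So its isomorphism class depends only on the homotopy class of the section.

For $x\in E$, let $X_x$ be the space of homotopy classes, relative to endpoints, of paths that start at $x$ and lie in its fiber. As in \cite[Section 4]{BFJ}, these universal covers form a bundle $\cP E\to E$ with fiber $\widetilde M$. The constant paths give a section $s$. The endpoint map $\cP E\to E\times_BE$ is a covering that takes $s$ to the diagonal, so $T_s\cP E\cong\tv E$. Similarly $\Phi^*\cP E'\to E$ has fibers $X'_x$ and a section $s'$, and $T_{s'}\Phi^*\cP E'\cong\Phi^*\tv E'$. The map $\Phi$ induces $\widehat\Phi:\cP E\to\Phi^*\cP E'$, with $\widehat\Phi s=s'$.

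The deck groups of the $X_x$ form a local system of groups on $E$. We denote its monodromy by
\[
\rho:\pi_1E\to\Aut(\Gamma).
\]
It lifts the outer monodromy. We use charts of $\cP E$ over contractible open sets, obtained by lifting local trivializations of $E$. We normalize each chart so that it identifies the deck groups with $\Gamma$ by transport along a chosen path from the base point. Each transition map is then a homeomorphism of $\widetilde M$ that is equivariant with respect to $\rho(\lambda)$, where $\lambda$ is the loop determined by the two charts and the point of their overlap.

Give $\widetilde M$ and $\widetilde M'$ proper invariant length metrics. Equivariance and cocompactness show the following.
\begin{itemize}
\item[$(*)$] A continuous family of lifts of maps $M\to M'$ (or $M\to M$, or $M'\to M'$) is continuous for the uniform distance on the whole universal cover.
\end{itemize}
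This applies to the transition maps, and to $\widehat\Phi$ written in charts.

A map $g:N'\to N$ to a metric space is a \emph{$\delta$-equivalence} if there are a map $k:N\to N'$ and homotopies $gk\simeq\mathrm{id}$ and $kg\simeq\mathrm{id}$ such that the tracks of the first, and the images under $g$ of the tracks of the second, have diameter less than $\delta$. The $\alpha$-approximation theorem says that, for a closed $n$-manifold $N$ and $\eta>0$, there is $\delta>0$ such that every $\delta$-equivalence from a closed $n$-manifold to $N$ is $\eta$-close to a homeomorphism. See \cite{CF} for $n\geq5$, \cite{FW} for $n=4$, and \cite{Ja}, together with the Poincar\'e conjecture, for $n=2,3$. The case $n=1$ is elementary. We need a fibered form, which is a variant of \cite[Corollary 2.7]{FW}.

\begin{lemma}\label{approx}
Let $S\to Y$ be an $S^n$-bundle over a compact ENR. Fix a metric on $S$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If $S'\to Y$ is an $S^n$-bundle and $g:S'\to S$ is a map over $Y$ that is a $\delta$-equivalence on each fiber, then $g$ is $\varepsilon$-close to a bundle isomorphism.
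\end{lemma}

\begin{proof}
Since $Y$ is a retract of a finite complex, we may pull back and assume that $Y$ is a finite complex, of dimension $k$. Let $\cH_y(\eta)$ be the space of homeomorphisms $h:S'_y\to S_y$ with $d(h,g_y)<\eta$. By compactness, the fibers $S_y$ can be identified with $S^n$ by homeomorphisms which, like their inverses, are uniformly equicontinuous. So the constants in the next two statements can be chosen independently of $y$, $S'$ and $g$.
\begin{itemize}
\item[(1)] Given $\eta$, the space $\cH_y(\eta)$ is nonempty if $\delta$ is small enough.
\item[(2)] Given $\eta$, the inclusion $\cH_y(\eta')\subset\cH_y(\eta)$ is null-homotopic if $\eta'$ is small enough.
\end{itemize}
The first is the $\alpha$-approximation theorem. For the second, fix $h_0\in\cH_y(\eta')$. The map $h\mapsto hh_0^{-1}$ sends $\cH_y(\eta')$ into the $2\eta'$-neighborhood of the identity of $\Top(S_y)$, and $\Top(S^n)$ is locally contractible \cite{EK}.

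Choose $\varepsilon=\eta_k>\dots>\eta_0>0$ so that $\cH_y(2\eta_{j-1})$ contracts in $\cH_y(\eta_j/2)$. Choose $\delta$ by applying (1) to $\eta_0$. Given $g$, subdivide $Y$ finely. By uniform continuity we can arrange that both bundles have trivializations over each simplex $\sigma$ which carry $\cH_y(\eta)$ into $\cH_{y'}(\eta+\eta_0/2)$, for all $y,y'\in\sigma$ and all $\eta$.

We construct an isomorphism $h$ over the $j$-skeleton with $h_y\in\cH_y(\eta_j)$. For $j=0$ use (1). Let $\sigma$ be a $j$-simplex and $y_0\in\sigma$. The isomorphism already defined over $\partial\sigma$ gives a map $\partial\sigma\to\cH_{y_0}(2\eta_{j-1})$. It extends to a map $\sigma\to\cH_{y_0}(\eta_j/2)$, and this defines $h$ over $\sigma$ with the required bound.
\end{proof}

\begin{lemma}\label{poles}
Let $S$ and $S'$ be $S^n$-bundles over a compact ENR $Y$, with pairs of disjoint sections $a,b$ and $a',b'$. If $T_aS\cong T_{a'}S'$, then $T_bS\cong T_{b'}S'$.
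\end{lemma}

\begin{proof}
The complements $S-b(Y)$ and $S'-b'(Y)$ are $\R^n$-bundles with zero sections $a$ and $a'$. Their microbundles are isomorphic, so the bundles are isomorphic by the uniqueness part of \cite{Ki}. An isomorphism extends to the fiberwise one-point compactifications $S$ and $S'$, and the extension takes $b$ to $b'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]\

\textbf{Case (a).} Following \cite{FW,BFJ}, we gain control by radial contraction. The fibers need not carry a continuous family of nonpositively curved metrics, so we compose contractions taken from different charts.

Replacing $\Phi$ by a fiber homotopy inverse, we may assume that $M'$ is the nonpositively curved fiber. Give $\widetilde M'\cong\R^n$ the lifted Riemannian metric. The manifold $\widetilde M$ is properly homotopy equivalent to $\R^n$, and hence homeomorphic to it, by theorems of Stallings, Siebenmann, Freedman and Perelman (see \cite{Gu}). So the fiberwise one-point compactifications $S'$ of $\cP E$ and $S$ of $\Phi^*\cP E'$ are $S^n$-bundles over the compact ENR $E$.

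Choose compact sets $K_1,\dots,K_m\subset E$, each inside a chart domain of $\Phi^*\cP E'$, and continuous functions $u_i:E\to[0,1]$ supported in $K_i$ with $\max_iu_i\equiv1$. For $x\in K_i$ the chart gives a metric $d_i$ on $X'_x$ that makes it isometric to $\widetilde M'$. By $(*)$ and compactness, there is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, with $\omega(r)\geq r$ and $\lim_{r\to0}\omega(r)=0$, such that $d_j\leq\omega(d_i)$ over $K_i\cap K_j$ for all $i,j$. For $A\subset X'_x$, let $|A|$ be the largest of its $d_i$-diameters over the $i$ with $x\in K_i$.

There is $R>0$ such that every $\widehat\Phi_x$ is an $R$-equivalence with respect to $|\cdot|$, through proper maps and proper homotopies. For a single $x$, take an equivariant homotopy inverse and equivariant homotopies. Their tracks are bounded by cocompactness. For $x'$ near $x$, the maps $\widehat\Phi_{x'}$ and $\widehat\Phi_x$ are at distance at most $1$ in charts, by $(*)$. Inserting the geodesic homotopy between them gives a bound that is uniform near $x$. Compactness of $E$ now gives $R$.

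Fix $0<t<1$. For $x\in K_i$, let $c^i_x$ be the homeomorphism of $X'_x$ that multiplies $d_i$-normal coordinates centered at $s'(x)$ by $t^{u_i(x)}$. For $x\notin K_i$, let $c^i_x$ be the identity. This defines a bundle automorphism $c^i$ fixing $s'$. Since the curvature is nonpositive, $c^i_x$ is $t^{u_i(x)}$-Lipschitz for $d_i$. Hence
\[
|c^i_x(A)|\leq\omega\big(t^{u_i(x)}|A|\big).
\]
Put $c=c^m\circ\dots\circ c^1$. At every point some $u_i$ equals $1$, so
\[
|A|\leq R\quad\Longrightarrow\quad|c_x(A)|\leq\omega^m\big(t\,\omega^m(R)\big),
\]
where $\omega^m$ is the $m$-fold iterate. The right side tends to $0$ with $t$.

The proper map $c\circ\widehat\Phi$ extends to $g:S'\to S$, and the inverses and homotopies on each fiber extend as well. Fix a metric on $S$. The inclusion of $\widetilde M'$ in its one-point compactification is uniformly continuous, and the $K_i$ are compact. So sets $A$ with $|A|$ small are uniformly small in $S$. Thus, for any $\delta>0$, the map $g$ is a $\delta$-equivalence on every fiber once $t$ is small enough.

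By Lemma \ref{approx} we obtain an isomorphism $h:S'\to S$ so close to $g$ that $hs$ misses the section at infinity; here we use $gs=s'$. The fibers of $\Phi^*\cP E'$ are contractible, so $hs$ is homotopic to $s'$ through sections. Therefore
\[
\tv E\cong T_sS'\cong T_{hs}S\cong T_{s'}S\cong\Phi^*\tv E'.
\]

\textbf{Cases (b) and (c).} We glue the two universal covers along their common boundary. Ancel and Guilbault \cite{AG} did this for a single pair of manifolds, to show that the covers are homeomorphic. For the use of the boundary in negatively curved bundles, see \cite{FG}.

Identify $\pi_1M'$ with $\Gamma$ by means of $\Phi$. Let $Z$ be the Gromov boundary of $\Gamma$ in case (b). In case (c), let it be the visual boundary of a $\mathrm{CAT}(0)$ space on which $\Gamma$ acts geometrically. For $X=\widetilde M$ or $\widetilde M'$, the union $X\cup Z$ is a compact contractible ANR in which $Z$ is a $\mathcal Z$-set \cite{BM,Be,GM}. A sequence at bounded distance from orbit points $\gamma_ix_0$ converges to $z\in Z$ exactly when $\gamma_i\to z$.

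Every automorphism in the image of $\rho$ extends to a homeomorphism of $\Gamma\cup Z$. In case (b) this holds for all automorphisms. In case (c) the automorphism is inner, and so is at bounded distance from a left translation. It follows that each transition map of $\cP E$ extends to $\widetilde M\cup Z$, and that its action on $Z$ depends only on $\rho(\lambda)$. By $(*)$ these extensions vary continuously. The same holds for $\Phi^*\cP E'$. If we use the same open sets and paths for both bundles, the two actions on $Z$ agree. We may therefore glue fiberwise and form bundles
\[
\Sigma=\cP E\cup_Z\Phi^*\cP E',\qquad\Sigma'=\Phi^*\cP E'\cup_Z\Phi^*\cP E'
\]
over $E$.

The main theorem of \cite{AG} says that, for $n\geq5$, the union of two $\mathcal Z$-compactified open $n$-manifolds along a common boundary is an $n$-manifold. So the fibers of $\Sigma$ and $\Sigma'$ are closed manifolds. Collapsing one of the two contractible halves gives a homotopy equivalence from a fiber to the one-point compactification $X^+$ of the other open half $X$. The space $X^+$ is an ANR with $\widetilde H^*(X^+)=H_c^*(X)=\widetilde H^*(S^n)$. It is also simply connected. Indeed, a covering of $X^+$ is trivial over $X$ and over a neighborhood $U$ of infinity, and we can take $U\cap X$ connected because $X$ has one end. The fibers are thus homotopy spheres, and hence spheres.

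The bundle $\Sigma$ has the disjoint sections $s$ and $s'$. The bundle $\Sigma'$ has two disjoint copies $s'_1,s'_2$ of $s'$. We have $T_{s'}\Sigma\cong\Phi^*\tv E'\cong T_{s'_2}\Sigma'$. Lemma \ref{poles} now gives
\[
\tv E\cong T_s\Sigma\cong T_{s'_1}\Sigma'\cong\Phi^*\tv E'.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{A1}}]
As in case (a), both universal covers are homeomorphic to $\R^n$. So $\cP E\cong\tv E$ and $\cP E'\cong\tv E'$. Let $\Psi$ be a fiber homotopy inverse of $\Phi$, and let $k_x$ be the track of a fiber homotopy from $\Psi\Phi(x)$ to $x$.

Both $\Phi^*\cP E'$ and $\Psi^*\cP E$ are coverings of $E\times_BE'$. Over $(x,x')$ they consist of the classes of vertical paths from $\Phi(x)$ to $x'$ and from $\Psi(x')$ to $x$, respectively. The rule $\alpha\mapsto\Psi(\alpha)^{-1}*k_x$ is a map of coverings that is bijective on fibers, so it is a homeomorphism. With Theorem \ref{A} we obtain homeomorphisms over $B$
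\[
\tv E\cong\Phi^*\cP E'\cong\Psi^*\cP E\cong\Psi^*\Phi^*\tv E'\cong\tv E'.\qedhere
\]
\end{proof}

\section{Higher signatures and finite central subgroups}\label{s3}

In this section we prove Lemma \ref{key}, which takes the place of Burghelea's conjecture. All $L$-groups have decoration $\langle-\infty\rangle$, and all $L$-groups and equivariant homology groups are tensored with $\Q$. The involution on $\C$ is conjugation.

For a group $P$, let $H^P_*(-;\bL_R)$ be the equivariant homology theory of Davis and L\"uck \cite{DL}. The spectrum $\bL_R(S)$ attached to an orbit $S$ is the $L$-spectrum of the $R$-linearized transport groupoid of $S$, so that $H_*^P(P/H;\bL_R)=L_*(RH)$. Let $\uE P$ be the classifying space for proper actions. We say that $P$ has \emph{property} (N) if the assembly map
\[
H^P_*(\uE P;\bL_\R)\to L_*(\R P)
\]
is injective. We use two standard facts.

\begin{itemize}
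\item[(F1)] Let $N$ be a closed oriented topological $d$-manifold with a map $u:N\to BP$. Its symmetric signature $\sigma(N,u)\in L_d(\R P)$ is the assembly of a class
\[
\xi(N,u)\in H^P_d(EP;\bL_\R)\cong\bigoplus_iH_{d-4i}(P;\Q)
\]
whose components are, up to nonzero factors, the classes $u_*(\cL_i(N)\cap[N])$. Here $\cL_i$ is the Hirzebruch class. The symmetric signature vanishes if $(N,u)$ bounds an oriented Poincar\'e pair over $BP$. See \cite{Ra}.
\item[(F2)] For every family $\mathcal F$ of finite subgroups, the map $H^P_*(E_{\mathcal F}P;\bL_\R)\to H^P_*(\uE P;\bL_\R)$ is injective.
\end{itemize}
Fact (F2) follows from L\"uck's Chern character \cite{Lu1}. For a proper $P$-complex $X$, it splits $H^P_*(X;\bL_\R)$ naturally into summands indexed by conjugacy classes of finite subgroups $H$. The summand for $H$ is obtained from $H_*(C_PH\backslash X^H;\Q)$ by tensoring with a fixed module over $N_PH/(H\cdot C_PH)$. For $X=E_{\mathcal F}P$ this summand is zero if $H\notin\mathcal F$, and it maps isomorphically to the one for $\uE P$ otherwise.

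In particular, if $P$ has (N) and $\sigma(N,u)=0$, then $\xi(N,u)=0$. The next lemma collects known results on (N).

\begin{lemma}\label{N}
Let $M$ be admissible and $\Delta=\Gamma/C$. Let $P$ be a countable group with normal subgroups $P_1\subset P_2$. Suppose that $P_1$ is abelian, that $P_2/P_1$ is $\Delta$ or $\Delta\times\Delta$, and that $P/P_2$ is a subgroup of a finitely generated Coxeter group. Then $P$ has property {\rm(N)}.
\end{lemma}

\begin{proof}
Suppose first that $\Delta$ embeds coarsely in Hilbert space. The group $P/P_2$ is linear, and hence exact \cite{GHW}. An extension with coarsely embeddable kernel and exact quotient is coarsely embeddable \cite{DG}, so $P/P_1$ is coarsely embeddable. So is $P_1$. Deng \cite{De} proved that the Baum--Connes assembly map is injective for any extension with coarsely embeddable kernel and quotient, and this applies to $P$. After inverting $2$, the real assembly map is a retract of the complex one \cite{Sc}. By \cite[Theorem D]{LN} it is then identified with the composite
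\[
H^P_*(\uE P;\bL_\R)\to L_*(\R P)\to L_*(C^*_r(P;\R)).
\]
So the first arrow is injective.

Suppose next that $\Delta$ is poly-Farrell--Jones. Farrell--Jones groups include abelian groups and $\mathrm{CAT}(0)$ groups, such as Coxeter groups. They are closed under subgroups, finite products and overgroups of finite index \cite{Lu2}. So $P$ is poly-Farrell--Jones.

Call a group \emph{good} if the assembly map in (N) is bijective. Let $\mathcal C_k$ be the class of groups with a subgroup of finite index that has a series of length at most $k$ with Farrell--Jones quotients. This class is closed under subgroups. We show by induction that its members are good. For $k=0$ they are finite.

Let $K\in\mathcal C_k$. Take the subgroup of finite index to be normal, and intersect the finitely many conjugates of the next term of its series. This gives a normal subgroup $K_1\in\mathcal C_{k-1}$ such that $K/K_1$ is a Farrell--Jones group. The conjecture with coefficients for $K/K_1$ implies that assembly for $K$ is bijective relative to the family of subgroups with virtually cyclic image in $K/K_1$. Each such subgroup lies in $\mathcal C_{k-1}$ or acts on a simplicial line with stabilizers in $\mathcal C_{k-1}$. A group acting on a tree with good stabilizers is good, by the Mayer--Vietoris sequences of Cappell and Ranicki (see \cite{BL}). So every member of the family is good, and the transitivity principle \cite{Lu2} shows that $K$ is good.
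\end{proof}

The following lemma is an analogue, with no group action, of the Browder--Hsiang theorem on circle actions \cite{BrH}. Combining acyclicity at a nontrivial character with the Novikov conjecture is an idea found in Weinberger's work on homologically trivial actions \cite{We}.

\begin{lemma}\label{key}
Let $N$ be a closed oriented aspherical manifold, let $A$ be an abelian normal subgroup of $G=\pi_1N$, and let $\varphi:G\to P$ be a homomorphism. Suppose that $F=\varphi(A)$ is central in $P$ and has odd prime order, and that $P$ has property {\rm(N)}. Then $\varphi_*(\cL(N)\cap[N])=0$ in $H_*(P;\Q)$. In particular $\varphi_*[N]=0$.
\end{lemma}

\begin{proof}
Fix a nontrivial character $\chi:F\to\C^\times$. For a subgroup $H$ with $F\subset H\subset P$, put
\[
R_H=\C H/(f-\chi(f):f\in F).
\]
Let $\epsilon\in\R F$ be the self-adjoint idempotent for which $\chi$ induces an isomorphism $\epsilon\R F\cong\C$. The natural map $\epsilon\R H\to R_H$ is an isomorphism, since coset representatives for $H/F$ are a basis of both sides over this copy of $\C$. Thus
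\[
\R H\cong R_H\times(1-\epsilon)\R H
\]
as rings with involution.

Let $S$ be an orbit on which $F$ acts trivially. Then $F$ acts by automorphisms of the identity functor of the transport groupoid of $S$, compatibly with all maps of such orbits. So both quotients can be formed for the linearized groupoid. This gives a natural equivalence $\bL_\R\simeq\bL'\times\bL''$ on these orbits, with $\pi_*\bL'(P/H)=L_*(R_H)$. The projection to $\bL'$ factors through $\bL_\C$.

Put $\bar P=P/F$ and regard $E\bar P$ as a $P$-space. Consider the maps
\[
H^P_*(EP;\bL_\R)\xrightarrow{\ \alpha\ }H^P_*(EP;\bL_\C)\xrightarrow{\ \beta\ }H^P_*(E\bar P;\bL')\xrightarrow{\ \gamma\ }L_*(R_P).
\]
We claim that all three are injective.

For $\alpha$ this holds because $L_*(\R)\to L_*(\C)$ is injective and we work rationally.

The map $\beta$ is the value at $Y=E\bar P$ of a transformation
\[
H^P_*(EP\times Y;\bL_\C)\to H^P_*(Y;\bL')
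\]
of homology theories on free $\bar P$-complexes. For $Y=\bar P$ it is the composite $H_*(BF;\bL(\C))\to L_*(\C F)\xrightarrow{\chi}L_*(\C)$. This is an isomorphism, because $BF$ is rationally acyclic and $\C\to\C F\to\C$ is the identity. So $\beta$ is an isomorphism.

The space $E\bar P$ is the classifying space of $P$ for the family $\{1,F\}$. By (F2) and (N), the map $H^P_*(E\bar P;\bL_\R)\to L_*(\R P)$ is injective. It has $\gamma$ as a direct summand, and the claim follows.

By (F1), the element $\gamma\beta\alpha(\xi(N,\varphi))$ is the symmetric signature of $N$ with coefficients in $R_P$. Its underlying chain complex is $R_P\otimes_{\Z G}C_*(\widetilde N)$, whose homology is $H_*(G;R_P)$ since $N$ is aspherical. Choose $a\in A$ with $\chi\varphi(a)\neq1$. Since $A$ is abelian, multiplication by $a$ on $R_P$ induces the identity on $H_*(A;R_P)$. It also induces multiplication by the scalar $\chi\varphi(a)$. Hence $H_*(A;R_P)=0$, and the Hochschild--Serre spectral sequence gives $H_*(G;R_P)=0$.

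The chain complex is therefore contractible, and its symmetric signature is zero. By the claim, $\xi(N,\varphi)=0$.
\end{proof}

\section{Descent of characteristic classes}\label{s4}

In this section $M\to E\to B$ is an oriented bundle. We fix a surjection $f:\pi_1E\to Q$ through which $\rho:\pi_1E\to\Aut(\Gamma)$ factors, and we also write $f$ for the map $E\to BQ$. Put $\Pi=\Gamma\rtimes Q$.

The statement about the Euler class in the next lemma follows from the construction of the fiberwise Euler class in \cite{HLLRW}. The statement about Pontrjagin classes follows from that paper when the block Borel conjecture holds for $M$. We need only the Novikov conjecture for $\Pi$.

\begin{lemma}\label{descent}
If $\Pi$ has property {\rm(N)}, then the rational Euler and Pontrjagin classes of $\tv E$ lie in the image of $f^*:H^*(Q;\Q)\to H^*(E;\Q)$.
\end{lemma}

\begin{proof}
A fibration with fiber $B\Gamma$ and a section is determined by the action of the fundamental group of the base on $\Gamma$. So $E\times_BE\to E$, with its diagonal section, is the homotopy pullback along $f$ of $B\Pi\to BQ$, with its standard section $j$. Let $v:E\times_BE\to B\Pi$ be the resulting map.

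We first construct a universal diagonal class. The $\Pi$-module $J=\Q[\Pi/Q]$ restricts to the $\Gamma$-module $\Q\Gamma$. Thus $H^i(\Gamma;J)=H^i_c(\widetilde M;\Q)$ vanishes for $i\neq n$, and the augmentation $J\to\Q$ identifies $H^n(\Gamma;J)$ with $H^n(M;\Q)$. The group $Q$ acts trivially on the latter, since the bundle is oriented. By the Serre spectral sequence, there is a unique class $U\in H^n(B\Pi;J)$ that restricts to the orientation class on the fiber. For the same reason, $v^*U$ is the only class on $E\times_BE$ with this property. Let $D\in H^n(\Pi;\Q)$ be the image of $U$ under the augmentation.

The trivial coset defines a section of the local system $v^*J$ near the diagonal. Its product with the Thom class of the diagonal restricts to the orientation class on a fiber, so it equals $v^*U$. Hence $v^*D$ is the image of the Thom class of the diagonal in $H^n(E\times_BE;\Q)$. Restricting to the diagonal gives $e(\tv E)=f^*j^*D$.

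The Pontrjagin classes are rational polynomials in the $\cL_i$. So it remains to show that $\cL_i(\tv E)$ vanishes on the kernel of $f_*:H_{4i}(E;\Q)\to H_{4i}(Q;\Q)$. Framed bordism agrees rationally with homology. A nonzero multiple of any class in this kernel is therefore represented by a map $z:N\to E$, where $N$ is a closed smooth stably framed manifold and $fz$ extends over a compact oriented smooth manifold $V$ with boundary $N$.

Let $W\to N$ be the pullback of $E\times_BE\to E$ along $z$. It is a bundle with a section $d$, and $W$ is a closed oriented topological manifold with a map $u:W\to B\Pi$. Pulling $B\Pi\to BQ$ back to $V$ gives an oriented Poincar\'e pair over $B\Pi$ with boundary $W$ \cite{Go}. So $\sigma(W,u)=0$, and (N) gives $u_*(\cL(W)\cap[W])=0$.

The class $u^*D$ is Poincar\'e dual to $d_*[N]$, up to sign. Since $N$ is stably framed, $\cL(W)=\cL(\tv W)$. Also $d^*\tv W=z^*\tv E$. Therefore
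\[
0=\langle\cL_i(W)\cup u^*D,[W]\rangle=\pm\langle d^*\cL_i(W),[N]\rangle=\pm\langle\cL_i(\tv E),z_*[N]\rangle.\qedhere
\]
\end{proof}

For nonpositively curved fibers the bundle itself descends. The proof uses the Alexander trick for bounded homeomorphisms; compare \cite{HTW}.

\begin{lemma}\label{descent2}
If $M$ admits a nonpositively curved Riemannian metric, then $\tv E$ is the pullback along $f$ of an oriented $\R^n$-bundle over $BQ$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the topological group of pairs $(\lambda,h)$, where $\lambda\in Q$ and $h$ is a $\lambda$-equivariant homeomorphism of $\widetilde M$. Fiber transport shows that $\mathcal N\to Q$ is onto. The charts of Section \ref{s2} give $\tv E\cong\cP E$ the structure group $\mathcal N$, and the composite $E\to B\mathcal N\to BQ$ is $f$.

Let $\mathcal G$ be the simplicial group whose $k$-simplices are pairs $(\lambda,h)$, where $\lambda\in Q$ and $h:\Delta^k\to\Top(\widetilde M)$ is a continuous family at uniformly bounded distance from some $\lambda$-equivariant homeomorphism. It contains the singular complex of $\mathcal N$. The kernel of $\mathcal G\to Q$ consists of the uniformly bounded families of homeomorphisms.

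Let $c_t$ be radial contraction of $\widetilde M$ by the factor $t\in(0,1]$ about a fixed point. If $h$ moves points by at most $r$, then $c_thc_t^{-1}$ moves points by at most $tr$. Letting $t\to0$ contracts the kernel. So $B\mathcal G\simeq BQ$, and $\mathcal G$ preserves the orientation of $\widetilde M\cong\R^n$. The classifying map of $\tv E$ thus factors as $E\to B\mathcal G\simeq BQ\to B\mathrm{STOP}(n)$.
\end{proof}

\section{Vanishing of tautological classes}\label{s5}

In this section we prove Theorems \ref{B} and \ref{C}. We keep the notation $\Delta=\Gamma/C$. It is not known whether $C$ must be finitely generated, and the next lemma avoids this question.

\begin{lemma}\label{finite}
Let $G$ be a finitely generated group containing $\Gamma$ as a normal subgroup, and suppose $C\neq1$. There are a subgroup $G'$ of finite index containing $\Gamma$, and subgroups $A'\subset A\subset C$ normal in $G'$, such that $A/A'$ has odd prime order and is central in $G'/A'$.
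\end{lemma}

\begin{proof}
The group $C$ is normal in $G$. It has cohomological dimension at most $n$, so it is torsion-free of finite rank $r$. Identify $C\otimes\Q$ with $\Q^r$, choose $0\neq a\in C$, and let $A$ be the normal closure of $a$ in $G$. Since $G$ is finitely generated, there is an integer $m\geq1$ such that $a\in\Z[1/m]^r$ and $G$ acts through $GL_r(\Z[1/m])$. Then $A\subset\Z[1/m]^r$.

Choose an odd prime $p$ not dividing $m$ with $a\notin p\Z[1/m]^r$, and put $A_1=A\cap p\Z[1/m]^r$. This subgroup is normal in $G$, and $A/A_1$ is a nonzero finite $\mathbb F_p$-vector space. Let $G'$ be the kernel of the action of $G$ on $A/A_1$. It contains $\Gamma$, which centralizes $C$. Let $A'\subset A$ be the preimage of a hyperplane in $A/A_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]\

\textbf{Case (i).} It suffices to evaluate $\tau_c(E)$ on each homology class of $B$. By Gaifullin's theorem \cite{Ga}, a nonzero multiple of any integral class of positive degree is the image of the fundamental class of a closed oriented aspherical smooth manifold whose fundamental group is a subgroup of a finitely generated Coxeter group. In degree zero we use a point. By naturality we may assume that $B$ is such a manifold. We must then show that
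\[
\langle c(\tv E),[E]\rangle=0.
\]

Now $E$ is a closed oriented aspherical manifold. Its fundamental group $G$ contains $\Gamma$ as a normal subgroup with quotient $\pi_1B$, and $\rho$ is given by conjugation. Apply Lemma \ref{finite}. Replacing $B$ by a finite cover multiplies our characteristic number by the degree, so we may assume $G'=G$.

The group $P=G/A'$ has property (N), by Lemma \ref{N} with $P_1=C/A'$ and $P_2=\Gamma/A'$. By Lemma \ref{key}, the class $[E]$ maps to zero in $H_*(P;\Q)$. The projection $f:G\to Q=G/C$ factors through $P$, so
\[
f_*[E]=0\in H_*(Q;\Q).
\]

The action $\rho$ factors through $f$. The group $\Pi=\Gamma\rtimes Q$ has the normal subgroups $P_1=C\rtimes1$ and $P_2=\Gamma\rtimes\Delta$. Here $P_2/P_1=\Delta\rtimes\Delta\cong\Delta\times\Delta$, because the action is by conjugation, and $\Pi/P_2=\pi_1B$. So $\Pi$ has property (N) by Lemma \ref{N}. Lemma \ref{descent} gives $c(\tv E)=f^*y$ for some $y\in H^*(Q;\Q)$, and hence
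\[
\langle c(\tv E),[E]\rangle=\langle y,f_*[E]\rangle=0.
\]

\textbf{Case (ii).} Pulling back to a finite cover of $B$ is injective on rational cohomology. So, as in \cite[Theorem F]{BFJ}, we may assume that the outer monodromy is trivial. Then $\rho$ has image $Q=\mathrm{Inn}(\Gamma)\cong\Gamma$, and $\Pi\cong\Gamma\times\Gamma$ has property (N) by Lemma \ref{N}. By Lemma \ref{descent}, the class $c(\tv E)$ is pulled back from $H^*(\Gamma;\Q)$. It therefore vanishes if $\deg c>n$.

Finally, suppose that $M$ is nonpositively curved. In both cases we may then use Lemma \ref{descent2} in place of Lemma \ref{descent}, and the arguments apply to every $c\in H^*(B\mathrm{STOP}(n);\Q)$.
\end{proof}

Relations between Burghelea's conjecture, the Euler class of a central extension and the Gysin map are studied in \cite{HLLRW}. The last proof combines Lemma \ref{key} with a duality argument of that kind.

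\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
The element $g$ has infinite order. Put $Q=\Gamma/\langle g\rangle$. The group $P=\Gamma/\langle g^3\rangle$ has property (N), by Lemma \ref{N} with $P_1=C/\langle g^3\rangle$ and $P_2=P$. Lemma \ref{key}, with $A=\langle g\rangle$, shows that $[M]$ maps to zero in $H_n(P;\Q)$, and hence in $H_n(Q;\Q)$.

The central extension gives a fibration $M\to BQ\to\C P^\infty$. Let $t\in H^2(Q;\Q)$ be its Euler class. Let $Y\to\C P^n$ be the restriction of this fibration. Then $Y$ is an oriented Poincar\'e complex of dimension $3n$ \cite{Go}, and $H^j(Q;\Q)\to H^j(Y;\Q)$ is an isomorphism for $j\leq2n$.

Suppose that $t^n\neq0$. Poincar\'e duality in $Y$ then gives $y\in H^n(Q;\Q)$ with
\[
0\neq\langle y\,t^n,[Y]\rangle=\pm\langle y|_M,[M]\rangle.
\]
This contradicts the first paragraph, so $t^n=0$. On the other hand, the Gysin sequence
\[
H^{j+1}(M;\Q)\to H^j(Q;\Q)\xrightarrow{\ t\ }H^{j+2}(Q;\Q)
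\]
shows that multiplication by $t$ is injective in all degrees $j\geq n$. Hence $H^j(Q;\Q)=0$ for $j\geq n$.
\end{proof}

\end{document}
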